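\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sss}{\mathfrak s}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\HR}{\Vert H\R\Vert_\lambda}
\DeclareMathOperator{\Spec}{Spec}

\title{Least squares and the Gromov norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Consani obtained a semi-norm on real singular homology from the archimedean place of $\overline{\Spec\Z}$, and proved that it equals the Gromov norm for compact Riemann surfaces. L\"oh and Moraschini extended the equality to all spaces. We give a simpler proof of both results, which uses only the formula for the boundary of a cone and the strict convexity of a Euclidean ball.
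\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-sets, also called $\sss$-modules, can encode an addition that is only partially defined. An example is the $\sss$-module $\HR$, $\lambda>0$, in which real numbers may be added when the sum of their absolute values is less than $\lambda$. It arises at the archimedean place of $\overline{\Spec\Z}$. In \cite{CC}, Connes and Consani defined homology with coefficients in an $\sss$-module and studied, for a topological space $X$, the canonical maps
\[
\rho_{n,\lambda}:H_n(X,\HR)\longrightarrow H_n(X,\R).
\]
They showed that the ranges of these maps determine a semi-norm equivalent to the Gromov norm $\Vert\cdot\Vert_1$ (\cite{CC}, Corollary 3.6). Their main result (\emph{op.\,cit.}, Theorem 1.4) is the following exact comparison.

\begin{thm}\label{thmintro}
For every compact Riemann surface $\Sigma$ and every $\lambda>0$, the fundamental class satisfies
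\[
[\Sigma]\in\rho_{2,\lambda}\bigl(H_2(\Sigma,\HR)\bigr)\iff \Vert[\Sigma]\Vert_1<\lambda .
\]
\end{thm}

The definitions, recalled in Section \ref{secthomology}, show where the difficulty lies. An element of $H_n(X,\HR)$ is represented by a \emph{normalized} cycle, each of whose faces vanishes separately, so one has to normalize cycles while controlling their $\ell^1$-norm. In \cite{CC} this is done for surfaces by an explicit construction on a $4g$-gon, combined with cyclic covers and the value $4g-4$ of the Gromov norm in genus $g>1$.

The closest earlier work, and the simplest earlier proof known to us, is that of L\"oh and Moraschini \cite{LM}. It covers all spaces and all degrees. They take the signed average of a cycle over the $(n+1)!$ orderings of the vertices, and compare the faces of the result by reindexing the sum over the symmetric group. They also need the averaging to be a chain map homotopic to the identity. For this they quote Fujiwara and Manning (\cite{FM}, Lemma 2.6 and Appendix B), who construct a homotopy by induction on the degree.

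In Section \ref{sectmoore} we replace these steps by one identity and the choice of a shortest vector. Let $t_i$ move the $i$-th vertex of a simplex to the front, with the sign $(-1)^i$, and let $h$ be the sum of the cones on a simplex from its own vertices. Separating the diagonal terms of a double sum gives
\[
\partial h+h\partial=\sum_{i=0}^n(\id-t_i).
\]
So the mean of $t_0z,\dots,t_nz$ is homologous to $z$, for any cycle $z$. If $z$ has least Euclidean norm in a suitable compact set of cycles, these $n+1$ vectors must coincide, and this forces $z$ to be normalized. The argument needs no sum over the symmetric group, no induction, no auxiliary homotopy theorem and no geometry of surfaces. In Section \ref{sectequal} we deduce the equality of the two semi-norms for all spaces, and with it Theorem \ref{thmintro}. From \cite{CC} we use only definitions.

The general statement is due to L\"oh and Moraschini, and so is the observation, used in our last step, that the signed faces of a cycle vanish once they are all equal. The cone formula is classical and also underlies the homotopy of \cite{FM}. The mean of the $t_i$ is a signed version of the random-to-top shuffle; links between signed shuffles and the simplicial boundary appear in Hanlon and Hersh \cite{HH}. Finding an invariant vector by minimizing a Hilbert norm is a classical device from the proof of the mean ergodic theorem (see \cite{B}). Our contribution is the proof obtained by combining this device with the above identity.

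\section{Homology with coefficients in $\HR$}\label{secthomology}

In this section we fix notation and write the definition of $\rho_{n,\lambda}$ in terms of singular chains.

\subsection{Singular chains and the Gromov norm}

Let $\sin X$ be the singular simplicial set of a topological space $X$, and let $C_n$ be the real vector space with basis the singular $n$-simplices. We write $\partial_j:C_n\to C_{n-1}$ for the face maps and $\partial=\sum_j(-1)^j\partial_j$ for the boundary. A cycle $z$ is \emph{normalized} if $\partial_jz=0$ for all $j$; for $n=0$ this condition is empty. For a chain $c=\sum a_\sigma\sigma$ put
\[
\Vert c\Vert_1:=\sum|a_\sigma|,\qquad \Vert c\Vert_2:=\Bigl(\sum a_\sigma^2\Bigr)^{1/2}.
\]
The \emph{Gromov norm} \cite{G} is the semi-norm on $H_n(X,\R)$ given by
\[
\Vert\alpha\Vert_1:=\inf\{\Vert c\Vert_1\mid c\text{ is a cycle representing }\alpha\}.
\]

\subsection{The canonical map}\label{sectcanonical}

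The functor $\HR$ sends a pointed set $E$ to the set of finitely supported real functions on $E\setminus\{*\}$ of $\ell^1$-norm less than $\lambda$, pointed by $0$. Maps act by summation over fibers. Let $k_+=\{0,\dots,k\}$, pointed by $0$. For a pointed simplicial set $Y$, Definitions 1.1 and 1.2 of \cite{CC} read
\[
H_n(Y,\HR)(k_+):=\pi_n^{\rm comb}\bigl(\HR\circ(Y\wedge k_+)\bigr).
\]
Here $\pi_n^{\rm comb}$ is the set of $n$-simplices with all faces at the base point, modulo the equivalence relation generated as follows: $x\sim y$ if some $(n+1)$-simplex $w$ has the faces $(*,\dots,*,x,y)$.

For a space $X$ we take $Y=(\sin X)_+$, with a disjoint base point. (A base point inside $X$ is treated in Remark \ref{rembase}.) An $n$-simplex of $\HR\circ(Y\wedge k_+)$ is then a $k$-tuple of singular $n$-chains of total $\ell^1$-norm less than $\lambda$, and the faces act on each component. Thus the elements of $H_n(X,\HR)(k_+)$ are the classes of the tuples
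\begin{equation}\label{tuples}
(z_1,\dots,z_k),\qquad z_r\in C_n\text{ a normalized cycle},\qquad \sum_r\Vert z_r\Vert_1<\lambda .
\end{equation}
The canonical map forgets the bound on the norm and takes homology classes:
\begin{equation}\label{rho}
\rho_{n,\lambda}(z_1,\dots,z_k)=([z_1],\dots,[z_k])\in H_n(X,\R)^k.
\end{equation}
It respects the equivalence relation, since $\partial w=(-1)^n(x-y)$ for $w$ as above. The map in Theorem \ref{thmintro} is the case $k=1$.

\section{Moore normalization by least squares}\label{sectmoore}

We show that every singular cycle can be normalized without increasing its $\ell^1$-norm. In Section \ref{sectcones} we prove the identity stated in the introduction, and in Section \ref{sectshortest} we apply it to a cycle of least Euclidean norm.

\subsection{Cones from the vertices}\label{sectcones}

Given a singular $n$-simplex $\sigma$ and indices $i_0,\dots,i_m\in\{0,\dots,n\}$, possibly repeated, let $\sigma[i_0,\dots,i_m]$ be the composite of $\sigma$ with the affine map $\Delta^m\to\Delta^n$ that sends vertex $r$ to vertex $i_r$. The face map $\partial_r$ deletes the entry $i_r$. Define linear maps $h:C_n\to C_{n+1}$ and $t_0,\dots,t_n:C_n\to C_n$ by
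\[
h\sigma:=\sum_{i=0}^n\sigma[i,0,\dots,n],\qquad
t_i\sigma:=(-1)^i\,\sigma[i,0,\dots,\widehat{i},\dots,n],
\]
where the hat marks an omitted entry. Deleting the first entry shows that, for $n\geq1$,
\begin{equation}\label{face}
\partial_0\,t_i=(-1)^i\partial_i .
\end{equation}

\begin{lem}\label{lemcone}
On $C_n$, $n\geq 1$, one has $\ \partial h+h\partial=\sum_{i=0}^n(\id-t_i)$.
\end{lem}

\begin{proof}
By the definition of the boundary,
\[
\partial h\sigma=(n+1)\,\sigma-\sum_{i,j=0}^n(-1)^j\,\sigma[i,0,\dots,\widehat{j},\dots,n].
\]
In the double sum, the terms with $i\neq j$ add up to $\sum_j(-1)^jh\partial_j\sigma=h\partial\sigma$, and the terms with $i=j$ add up to $\sum_it_i\sigma$.
\end{proof}

\subsection{The shortest cycle}\label{sectshortest}

\begin{prop}\label{propnormal}
Every cycle $c\in C_n$ is homologous to a normalized cycle $z$ with $\Vert z\Vert_1\leq\Vert c\Vert_1$.
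\end{prop}

\begin{proof}
We may assume $n\geq1$. Let $S$ be the finite set of simplices obtained from those occurring in $c$ by reordering the vertices. Each $t_i$ permutes $S$ up to sign, so it is an isometry of $\R^S\subset C_n$ for both $\Vert\cdot\Vert_1$ and $\Vert\cdot\Vert_2$. The set
\[
K:=\{x\in\R^S\mid x-c\in\partial C_{n+1},\ \Vert x\Vert_1\leq\Vert c\Vert_1\}
\]
contains $c$. It is compact, being the intersection of an affine subspace of $\R^S$ with a closed ball. Choose $z\in K$ with $\Vert z\Vert_2$ minimal.

By Lemma \ref{lemcone}, the mean of the vectors $t_iz$ is
\[
\frac1{n+1}\sum_{i=0}^nt_iz=z-\frac{1}{n+1}\,\partial hz .
\]
The left side lies in $\R^S$ and has $\ell^1$-norm at most $\Vert z\Vert_1$, while the right side is homologous to $z$. So the mean belongs to $K$, and its Euclidean norm is at least $\Vert z\Vert_2$. But each $t_iz$ has Euclidean norm exactly $\Vert z\Vert_2$. Strict convexity of the Euclidean ball therefore gives
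\begin{equation}\label{equal}
t_0z=t_1z=\dots=t_nz .
\end{equation}
Apply $\partial_0$. By \eqref{face}, the $n+1$ chains $(-1)^i\partial_iz$ are all equal. Their sum is $\partial z=0$, so each of them is zero.
\end{proof}

\begin{rem}
The term $i=0$ of $h$ is the degeneracy $s_0$. Used alone, it gives the classical step $c\mapsto c-s_0\partial_0c$, which kills the face $\partial_0$ of a cycle but may double its norm. Steps of this kind produce the constant $2^{n-1}$ in Lemma 3.4 of \cite{CC}. Averaging the cones from all the vertices kills the same face by a convex combination of isometries. By \eqref{equal}, the cycle $z$ is alternating in the vertices, like those of \cite{LM}, although it is specified by a minimum property instead of a formula.
\end{rem}

\section{Equality with the Gromov norm}\label{sectequal}

We can now determine the range of the canonical map. We do so at every level $k_+$, so that the result is an equality of $\sss$-modules. The case $k=1$ is Theorem 1.1 of \cite{LM}.

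\begin{thm}\label{thmrange}
Let $X$ be a topological space, $n\geq0$, $k\geq1$ and $\lambda>0$. Then
\[
\rho_{n,\lambda}\bigl(H_n(X,\HR)(k_+)\bigr)
=\Bigl\{(\alpha_1,\dots,\alpha_k)\in H_n(X,\R)^k\ \Big|\ \sum_r\Vert\alpha_r\Vert_1<\lambda\Bigr\}.
\]
\end{thm}

\begin{proof}
A tuple as in \eqref{tuples} satisfies $\sum_r\Vert[z_r]\Vert_1\leq\sum_r\Vert z_r\Vert_1<\lambda$, which gives one inclusion. Conversely, suppose that $\sum_r\Vert\alpha_r\Vert_1<\lambda$. Choose cycles $c_r$ representing $\alpha_r$ with $\sum_r\Vert c_r\Vert_1<\lambda$. Applying Proposition \ref{propnormal} to each $c_r$ yields a tuple as in \eqref{tuples}, whose image under \eqref{rho} is $(\alpha_1,\dots,\alpha_k)$.
\end{proof}

\begin{rem}\label{rembase}
For $n\geq1$, Theorem \ref{thmrange} also holds when $\sin X$ is pointed by some $x_0\in X$. Let $*_n$ be the constant $n$-simplex at $x_0$. In Section \ref{sectcanonical} one then replaces $C_n$ by $\overline C_n=C_n/\R\,{*_n}$, with basis the other simplices, and the homology in positive degrees is unchanged. The projection $C_n\to\overline C_n$ commutes with faces and does not increase the norm, so the range still contains the stated set.

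For the reverse inclusion it suffices to show that $\Vert[c]\Vert_1\leq\Vert c\Vert_1$ for every cycle $c\in\overline C_n$. The maps $h$ and $t_i$ pass to the quotient, where the proof of Proposition \ref{propnormal} applies unchanged. View the resulting $z$ as a chain in $C_n$ not involving $*_n$. By \eqref{equal} one has $t_1z=t_0z=z$. Since $t_1$ changes the sign of the sum of the coefficients, this sum is zero. Each $\partial_jz$ is a multiple of $*_{n-1}$ with the same sum of coefficients, so it vanishes. Thus $z$ is a cycle in $C_n$ representing $[c]$, and $\Vert z\Vert_1\leq\Vert c\Vert_1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmintro}]
Apply Theorem \ref{thmrange} with $X=\Sigma$, $n=2$ and $k=1$ to the class $[\Sigma]$. No restriction on the genus is needed.
\end{proof}

\end{document}
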